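# Handedness of Hard Jets and Beam Jets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Handedness has been proposed as a probe of the helicity of a jet, and has been predicted to be small in beam jets by analogy with hard jets. I show that the analogy fails in the region where QCD allows a calculation. For hard jets of massless quarks, the handedness of the energy flow is proportional to the $\beta$ function, to all orders of perturbation theory. It starts at order $\beta_0\alpha_s^2$, with a coefficient fixed by one-loop amplitudes, and an explicit evaluation shows that it is not zero. This refutes a long-standing expectation that such asymmetries vanish to all orders. Beam jets have no such protection. For a flavor-tagged pair in the target fragmentation region of deep-inelastic scattering, I calculate a handedness of order $\alpha_s$, with a closed form at small momentum fraction of the struck quark.

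## 1 Introduction

A triple product of momenta inside a jet can be correlated with the helicity of the parton that made it [1]. The resulting asymmetry is called handedness. SLD found no signal in $Z^0$ decays [2]. Collins [3] proposed the corresponding measurement for the beam jet of a polarized proton, particularly in electroproduction. Supposing that the two kinds of jet hadronize similarly, he predicted at most a few percent. Later theoretical work on handedness has used fragmentation functions and models [4].

Handedness is odd under naive time reversal, so it requires a rescattering phase. In $e^+e^-$ annihilation to massless partons, such phases give no asymmetry at one loop [5,6]. Brandenburg, Dixon and Shadmi [6] expected this to hold to all orders, and assumed it without proof. The one-loop cancellation is still the result quoted in recent work [7]. In crossed channels, one-loop asymmetries are known to exist at large angles [8], but I know of no published calculation of the handedness of a beam jet.

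This paper derives three results:

- For hard jets, the all-order vanishing holds at a conformal fixed point. In QCD the asymmetry is divisible by the $\beta$ function, and its first term is given by one-loop data, Eq. (7).
- That term is nonzero, Eq. (12).
- The handedness of a beam jet is nonzero one order earlier, Eqs. (19) and (22).

Several ideas come from elsewhere. Caron-Huot and Wilhelm [9] related the phases of form factors to dilatations. The symmetry $\mathcal T$ used below, and its action on states made by a local operator, are described by Kravchuk and Simmons-Duffin [10]. Ref. [7] writes time-reversal-odd energy correlators as a difference between incoming and outgoing fluxes. Extracting a factor of $\beta$ from a conformal identity is familiar from the generalized Crewther relation [11].

All the results are perturbative. They do not determine the handedness of pions with transverse momenta of a few hundred MeV.

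## 2 Definition of Handedness Observables

I use $N$ colors, $n_f$ massless flavors, $d=4-2\epsilon$ dimensions, and the $\overline{\rm MS}$ coupling $a=\alpha_s/4\pi$. It obeys
$$
\frac{da}{d\ln\mu^2}=-a\,[\epsilon+b(a)],\qquad b(a)=\beta_0a+\beta_1a^2+\dots,\qquad \beta_0=\frac{11C_A-2n_f}{3}. \tag{1}
$$
A quark of definite helicity has $\lambda=\pm1$.

### 2.1 Hard Jets

Let ${\cal E}({\bf n})$ measure the energy flowing out in the direction ${\bf n}$. For a state made at rest by the electromagnetic current, define
$$
W^{jk}=\int d^dx\,e^{iQx^0}\langle0|J^j(x)\,{\cal E}({\bf n}_1)\cdots{\cal E}({\bf n}_m)\,J^k(0)|0\rangle , \tag{2}
$$
where $j,k$ are spatial indices. It is understood that the directions are integrated with a smooth weight.

The tensor $W$ is Hermitian and is built from $\delta^{jk}$ and the directions. Its imaginary part is antisymmetric, and gives all the terms in the rate that are linear in the spin vector ${\bf S}$ of the source. They have the form ${\bf S}\cdot({\bf n}_1\times{\bf n}_2)$. Working with ${\rm Im}\,W$ avoids any need for $\gamma_5$ or a Levi-Civita tensor in $d$ dimensions.

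A source with ${\bf S}\cdot{\bf t}=\lambda$ sends a quark or antiquark of helicity $\lambda$ along the jet axis ${\bf t}$. Take three directions inside this jet, labeled so that their opening angles obey $\theta_{23}<\theta_{12}<\theta_{13}$. Following [1], define
$$
\Omega={\bf n}_1\cdot({\bf n}_2\times{\bf n}_3),\qquad H=\frac{N(\Omega>0)-N(\Omega<0)}{N(\Omega>0)+N(\Omega<0)}, \tag{3}
$$
where each triplet is counted with the product of its energies. The numerator is a component of ${\rm Im}\,W$ with $m=3$.

### 2.2 Beam Jets

Consider an unpolarized lepton scattering at momentum transfer $Q$ on a quark of helicity $\lambda$ that moves along ${\bf t}$. Two partons are resolved in the beam jet, with $\Lambda_{\rm QCD}\ll p_\perp\ll Q$. They carry fractions $z_1,z_2$ of the quark's momentum, at polar angles $\theta_1,\theta_2$ and relative azimuth $\phi=\phi_2-\phi_1$.

The triple product ${\bf t}\cdot({\bf p}_1\times{\bf p}_2)$ is proportional to $\sin\phi$. The handedness of [3], for cuts that select one configuration and its mirror image, is therefore
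$$
h=\frac{d\sigma(\phi)-d\sigma(-\phi)}{d\sigma(\phi)+d\sigma(-\phi)} . \tag{4}
$$

## 3 Handedness in Hard Jets

### 3.1 One Loop

I first recall the argument of [5,6], keeping the dependence on $\epsilon$. Consider an $L$-loop graph for the decay of the current into massless partons. In its Feynman-parameter representation, the kinematic polynomial $V$ is a positive combination of squares of sums of final momenta, so $V\ge0$. The only phase comes from factors $(-V-i0)^{-L\epsilon-l}$ with integer $l$.

The bare amplitude is thus $e^{i\pi L\epsilon}F_L^k$, where every interference $\sum F_{L'}^{j*}F_L^k$, summed over final spins and colors, is real. Define
$$
X^{jk}=\int d\Phi_n\,({\rm weight})\sum\left(F_0^{j*}F_1^k-F_0^{k*}F_1^j\right), \tag{5}
$$
with the couplings removed. Here $n$ is the least number of partons that contributes, and the weight is taken to vanish near configurations with fewer partons. For Eq. (3), $n=4$.

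The poles of $F_1$ are a Hermitian color operator acting on $F_0$. Their contribution to the interference is both Hermitian and real, hence symmetric. So $X$ is finite at $\epsilon=0$, and
$$
{\rm Im}\,W=a^{n-1}\sin(\pi\epsilon)\,X+O(a^n). \tag{6}
$$
In four dimensions the one-loop term vanishes, at each point of phase space and in each flavor channel.

### 3.2 All Orders

I use two standard results of perturbation theory.

**(A)** Smeared energy correlators are infrared safe, so they are power series in $a$ and $\epsilon$. They can be computed as weighted cross sections, or as Wightman functions in which ${\cal E}$ is the stress tensor integrated along future null infinity [12].

**(B)** On the critical line $\epsilon=-b(a)$, correlators of gauge-invariant operators are conformally covariant to all orders [13]. They extend to the cylinder $\mathbb R\times S^{d-1}$, where Wightman functions are the continuations $\tau\to it$ of Euclidean correlators ordered in ${\rm Re}\,\tau$ [10,14].

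**Theorem.** *In four-dimensional massless QCD, for any number of directions in Eq. (2), there is a power series $K(a)$ such that*
$$
{\rm Im}\,W=b(a)\,K(a). \tag{7a}
$$
*For weights of the kind used in Eq. (5),*
$$
{\rm Im}\,W=\pi\beta_0\,a^n\,X\big|_{\epsilon=0}+O(a^{n+1}). \tag{7b}
$$

*Proof.* Let ${\cal E}_{\rm in}({\bf n})$ measure the energy that enters from past null infinity moving along ${\bf n}$, and let $W_{\rm in}$ be Eq. (2) with these operators. The antiunitary symmetry $PT$ exchanges ${\cal E}({\bf n})$ and ${\cal E}_{\rm in}({\bf n})$, and takes $J(x)$ to $J(-x)$. Therefore
$$
W^*=W_{\rm in}. \tag{8}
$$
I now show that $W=W_{\rm in}$ on the critical line.

Write a Euclidean point as $e^\tau\hat e$ with $\hat e\in S^{d-1}$, and consider the map
$$
{\cal T}:\ (\tau,\hat e)\mapsto(\tau+i\pi,-\hat e).
$$
It is a time translation on the cylinder combined with an element of $O(d)$. Applying it to every operator leaves a correlator unchanged.

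Next apply it to the two currents alone. They have dimension $\Delta=d-1$. The rightmost current is the operator closest to the origin, and its Taylor expansion there gives
$$
\sum_{l\ge0}e^{(\Delta+l)\tau}P_l(\hat e),\qquad P_l(-\hat e)=(-1)^lP_l(\hat e).
$$
Under ${\cal T}$, every term acquires the same factor $e^{i\pi\Delta}$. By inversion, the leftmost current has an expansion of the same form with $\tau\to-\tau$, and it acquires $e^{-i\pi\Delta}$. The vector index of each current also changes sign.

These factors cancel. It follows that applying ${\cal T}$ to the stress tensors alone leaves the correlator unchanged. This step does not use positivity of the Hilbert space, so it holds for noninteger $d$.

To identify the moved operators, put $\hat e=(\cos\chi,{\bf n}\sin\chi)$. Minkowski space is the region $|t|+\chi<\pi$, with advanced and retarded times $\tan[(t\pm\chi)/2]$. In coordinates $(t,\chi,{\bf n})$,
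$$
{\cal T}:\ (\chi-\pi,\ \chi,\ -{\bf n})\mapsto(\chi,\ \pi-\chi,\ {\bf n}).
$$
The first point lies on past null infinity, where radiation moving along ${\bf n}$ enters. The second lies on future null infinity, where such radiation leaves. The advanced time of the first equals the retarded time of the second.

On either boundary, the flux per unit solid angle is $(\sin\chi)^{d-2}$ times the component of the cylinder stress tensor along the null generator. Since $\sin\chi$ is unchanged, ${\cal T}$ carries ${\cal E}_{\rm in}({\bf n})$ into ${\cal E}({\bf n})$. Hence $W=W_{\rm in}$, and by Eq. (8) $W$ is real on the critical line.

Set $\mu=Q$. By (A), ${\rm Im}\,W$ is a power series in $a$ and $\epsilon$, and hence also in $a$ and $\epsilon+b(a)$. It vanishes when the second variable does. Thus
$$
{\rm Im}\,W=[\epsilon+b(a)]\,K(a,\epsilon), \tag{9}
$$
with $K$ a power series. Comparison with Eq. (6) gives
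$$
K=a^{n-1}X\,\frac{\sin\pi\epsilon}{\epsilon}+O(a^n).
$$
Putting $\epsilon=0$ proves both statements. ∎

The first nonzero term would ordinarily require two-loop amplitudes and one-loop real emission. Equation (7b) says that their sum is obtained by multiplying $F_1$ by $1+i\pi\beta_0a$. For Eq. (3), this determines the leading handedness at all angles from the known one-loop four-parton amplitudes [15,16].

### 3.3 A Direct Check

For $n=3$ the color algebra is trivial, and Eq. (7b) can be checked without conformal symmetry. The bare amplitude is $a_0^{1/2}\sum_La_0^Le^{i\pi L\epsilon}F_L$, with $a_0=a(1-\beta_0a/\epsilon+\dots)$. Catani's formula [17] gives
$$
F_2=\Big(I+\frac{3\beta_0}{2\epsilon}\Big)F_1+(\text{multiple of }F_0)+\text{finite},
$$
where $I=O(\epsilon^{-2})$ is the one-loop pole factor with its phase removed.

Integration over a fourth parton supplies the usual poles $-2I$, multiplying the integrand of $X$. The one-loop soft and collinear kernels are real and symmetric once their phase is removed, so they add no antisymmetric term. Up to $O(\epsilon a^3,a^4)$, ${\rm Im}\,W$ is then
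$$
a^2X\left[\Big(1-\frac{2\beta_0a}{\epsilon}\Big)\sin\pi\epsilon+a\Big(I+\frac{3\beta_0}{2\epsilon}\Big)\sin2\pi\epsilon-2aI\sin\pi\epsilon\right].
$$
The terms with $I$ cancel as $\epsilon\to0$, because $\sin2\pi\epsilon-2\sin\pi\epsilon=O(\epsilon^3)$. What remains is $\pi\beta_0a^3X$, as required.

### 3.4 The Coefficient Is Not Zero

Take the limit $\theta_{23}\ll\theta_{12}\ll1$. The amplitudes factor into two successive splittings. Let $\phi$ now be the azimuth of ${\bf n}_3-{\bf n}_2$, measured from ${\bf n}_2-{\bf n}_1$. Then $|\phi|<\pi/2$, and $\Omega$ has the sign of $\phi$.

A dependence on $\phi$ arises only if the close pair comes from a gluon. Let a quark with $\lambda=+1$ emit a gluon of momentum fraction $u$. Take the $x$ axis in the plane of this splitting, and use gluon polarizations $(\hat{\bf x}\pm i\hat{\bf y})/\sqrt2$. Up to a common factor, the amplitudes through one loop are [18]
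$$
A_+=1+a\,[r+(C_A-C_F)u],\qquad A_-=(1-u)(1+ar). \tag{10}
$$
The function $r$ contains all the poles and logarithms, and is the same for both helicities.

The loop correction to the hard vertex is a multiple of the tree. The correction to the second splitting is a real symmetric tensor in the gluon polarization. Neither contributes to $X$. The rule following Eq. (9) therefore gives
$$
{\rm Im}(A_+A_-^*)=\pi\beta_0a^2(C_A-C_F)\,u(1-u).
$$
This is also what one obtains by evaluating the coupling in Eq. (10) at the timelike scale $-s-i0$.

Now let the gluon split with fractions $v$ and $1-v$. If it is linearly polarized at an angle $\psi$ to the plane of this splitting, the rate summed over $gg$ and $q\bar q$ is $P(v)+(C_A-n_f)v(1-v)\cos2\psi$, where
$$
P(v)=C_A\frac{(1-v+v^2)^2}{v(1-v)}+\frac{n_f}2\left[v^2+(1-v)^2\right].
$$
The interference of the two helicities is $2\,{\rm Re}(A_+A_-^*e^{2i\phi})$. The distribution in $u,v,\phi$ is thus proportional to
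$$
\frac{C_F}{u}\Big\{[1+(1-u)^2]P(v)+2(1-u)(C_A-n_f)\,v(1-v)\big[\cos2\phi-\lambda\pi\beta_0a^2(C_A-C_F)\,u\sin2\phi\big]\Big\},
$$
where each harmonic is kept to its lowest order.

If the close pair comes instead from the quark, with fraction $u$, there is an isotropic term $C_F^2(1+u^2)(1+v^2)/[(1-u)(1-v)]$. Integrating the sum with the energy weight $u^2(1-u)v(1-v)$ gives $C_F/1800$ times
$$
273C_A+720C_F+\tfrac{39}2n_f+(C_A-n_f)\left[10\cos2\phi-4\lambda\pi\beta_0a^2(C_A-C_F)\sin2\phi\right]. \tag{11}
$$
The constant and $\cos2\phi$ terms are those of Chen, Moult and Zhu [19]. The $\sin2\phi$ term gives the handedness:
$$
\boxed{\,H=-\lambda\,\beta_0\Big(\frac{\alpha_s}{4\pi}\Big)^2\,\frac{16\,(C_A-C_F)(C_A-n_f)}{546C_A+1440C_F+39n_f}\,} \tag{12}
$$
For $N=3$ and $n_f=5$ this is $6.9\times10^{-4}\,\lambda\alpha_s^2$. The all-order vanishing expected in [6] is therefore false in QCD.

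## 4 Handedness in Beam Jets

The theorem depends on the state being made by one local operator acting on the vacuum. A beam jet has an incoming parton as well, and the invariants no longer all have the same sign.

To show that this changes the result, I calculate one complete flavor channel. The incoming quark $q$ leaves a quark $q$ (parton 1) and an antiquark $\bar q'$ of a different flavor (parton 2) in the beam jet. The photon strikes the $q'$, which becomes parton 3. Before it is struck, it has momentum fraction $x=1-z_1-z_2$.

### 4.1 Tree Amplitudes

Write transverse momenta as complex numbers $p_x+ip_y=z_iw_i$, with ${\bf t}$ along the $z$ axis. Define
$$
k=z_1w_1+z_2w_2,\qquad D=|k|^2+x\left(z_1|w_1|^2+z_2|w_2|^2\right).
$$
The virtuality of the struck quark is $-D$.

With all momenta outgoing, let $i^+,j^-$ be the ends of the $q$ line, and let $\ell^-,\ell'^+$ be the leptons. For helicities $2^+,3^-$, Eq. (3.10) of [15] gives an amplitude proportional to
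$$
\frac1{s_{ij}}\left(\frac{[2i]\langle\ell3\rangle\langle j|(2+i)|\ell']}{s_{2ij}}+\frac{\langle j3\rangle[\ell'2]\langle\ell|(j+3)|i]}{s_{ij3}}\right).
$$
Only the graphs in which the photon couples to $q'$ have the leading collinear singularity.

For collinear partons, $\langle ij\rangle=\sqrt{z_iz_j}\,(w_i-w_j)$ and $[ij]=\sqrt{z_iz_j}\,(\bar w_j-\bar w_i)$. The incoming quark has $z=-1$ and $w=0$. The amplitude becomes the Born factor for lepton-quark scattering times
$$
\frac{\sqrt{z_iz_jz_2}}{s_{ij}}\left[\frac{(\bar w_i-\bar w_2)(xw_j+k)}{D}-\frac1{z_i+z_j}\right].
$$
Choose the incoming quark to be $j$, or choose it to be $i$ and use parity. For $\lambda=+1$ and antiquark helicity $\pm$, this gives, up to constant phases,
$$
S_+=\frac{\sqrt{z_2/z_1}}{|w_1|^2}\left[\frac{(\bar w_1-\bar w_2)k}{D}+\frac1{1-z_1}\right],\qquad
S_-=\frac{\sqrt{z_2/z_1}}{|w_1|^2}\left[\frac1{1-z_1}-\frac{w_2(x\bar w_1+\bar k)}{D}\right]. \tag{13}
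$$
For an unpolarized lepton, the two helicities have equal weight.

Introduce spinors $\xi_i=(f_i,g_i)=\sqrt{z_i}\,(1,w_i)$. Then $k=\bar f_1g_1+\bar f_2g_2$ and $D=|k|^2+x(|g_1|^2+|g_2|^2)$. With $\omega=f_2g_1-f_1g_2$, Eq. (13) can be written in a form that has the correct helicity weights for arbitrary phases of the spinors:
$$
S_+=\frac{k\bar f_2/g_1+x\bar\omega\bar f_1/\bar g_1}{(1-|f_1|^2)D},\qquad
S_-=\frac{\bar k\bar f_1^2f_2/\bar g_1+x(\bar f_1f_2-g_2/g_1)}{(1-|f_1|^2)D}. \tag{14}
$$

### 4.2 Rescattering

At relative order $\alpha_s$, the part of the cross section odd in $\phi$ is the interference of the tree with the absorptive part of the loop. Unitarity gives the latter as $i/2$ times an integral over on-shell intermediate states.

At leading power, the contributions are single gluon exchanges between pairs of final partons. Exchanges with parton 3 are at small angle, as in [20]. Other cuts, including those with two intermediate partons, need a wide-angle scattering of parton 3 or an exchange of flavor between the two jets. They are suppressed by powers of $p_\perp/Q$.

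For equal helicities, the elastic amplitude is $-8\pi\alpha_s\,{\bf T}_i\cdot{\bf T}_j\,s/|t|$. For opposite helicities it has an extra factor $1-|t|/s$. The absorptive part therefore changes $S_\pm$ to
$$
S_\pm-\frac{i\alpha_s}2\sum_{i<j}C_{ij}\,{\cal I}_{ij}S_\pm . \tag{15}
$$
Here $C_{ij}$ is the expectation value of ${\bf T}_i\cdot{\bf T}_j$ in the tree-level color state, which is all that the interference needs:
$$
C_{12}=-\frac{N^2-2}{2N},\qquad C_{13}=-\frac1N,\qquad C_{23}=\frac1{2N}.
$$

An exchange with parton 3 shifts one transverse momentum. The phase space is $d^2l_\perp/(8\pi^2s)$, so
$$
{\cal I}_{j3}S_\pm=\int\frac{d^2w'}{\pi|w'-w_j|^2}\,S_\pm\big|_{w_j\to w'},\qquad j=1,2. \tag{16}
$$

For the exchange between partons 1 and 2, parametrize the intermediate state by a rotation of the spinors [21]:
$$
\xi_1'=\frac{\xi_1+\zeta\xi_2}{\sqrt{1+|\zeta|^2}},\qquad \xi_2'=\frac{\xi_2-\bar\zeta\xi_1}{\sqrt{1+|\zeta|^2}}. \tag{17}
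$$
This preserves $x$, $k$, $\omega$ and $D$. The phase space is $d^2\zeta/[8\pi^2(1+|\zeta|^2)^2]$, and $|t|/s=|\zeta|^2/(1+|\zeta|^2)$. Hence
$$
{\cal I}_{12}S_\pm=\int\frac{d^2\zeta}{\pi|\zeta|^2(1+|\zeta|^2)^{\nu_\pm}}\,S_\pm(\xi_1',\xi_2'),\qquad \nu_+=1,\quad\nu_-=2. \tag{18}
$$

Each integral is regulated by removing a disk of radius $\delta$ around the forward point. The divergence is a real multiple of $S_\pm$, and drops out of the handedness:
$$
h=\lambda\,\alpha_s\,\frac{\sum_{i<j}C_{ij}\;{\rm Im}\left(S_+^*\,{\cal I}_{ij}S_++S_-^*\,{\cal I}_{ij}S_-\right)}{|S_+|^2+|S_-|^2}. \tag{19}
$$
This is the leading-order result for any $x$.

### 4.3 Closed Form at Small $x$

Now let $x\to0$, which corresponds to a measured pair with much more momentum than the struck quark. Take $k\ne0$. Since $1-|f_1|^2=|f_2|^2+x$, the arithmetic-geometric mean inequality applied to the two denominators of Eq. (14) gives $|S_\pm|\le2/|f_2g_1k|$. These singularities are integrable, so the limit can be taken inside the integrals. Then
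$$
S_+=\frac1{f_2g_1\bar k},\qquad S_-=\frac{\bar f_1^{\,2}}{\bar f_2\bar g_1k},\qquad |S_-|=z_1|S_+|. \tag{20}
$$

Five of the six integrals are instances of
$$
\int\frac{d^2w}{\pi|w-w_0|^2}\,\frac{(w_0-c)(\bar w_0-\bar c')}{(w-c)(\bar w-\bar c')}=\ln\frac{|w_0-c|^2|w_0-c'|^2}{\delta^2|c-c'|^2},
$$
or of its limit as $c$ or $c'$ goes to infinity. The identity follows by partial fractions from $\int_{|w|<R}d^2w/[\pi(w-c)(\bar w-\bar c')]\simeq\ln(R^2/|c-c'|^2)$. It shows that ${\cal I}_{13}S_\pm$, ${\cal I}_{23}S_\pm$ and ${\cal I}_{12}S_+$ are real multiples of their tree amplitudes. They give no handedness.

For the remaining integral, define
$$
\kappa^2=\frac{z_2}{z_1},\qquad \eta=\frac{\theta_1}{\theta_2},\qquad \sigma=\frac{\bar w_1}{\bar w_2}=\eta e^{i\phi},\qquad \rho=\frac{\kappa^2}{\eta^2}.
$$
Equations (17), (18) and (20) give
$$
\frac{{\cal I}_{12}S_-}{S_-}=\int\frac{d^2\zeta}{\pi|\zeta|^2(1+|\zeta|^2)^2}\,\frac{(1+\kappa\bar\zeta)^2}{(1-\zeta/\kappa)(1+\kappa\bar\zeta/\sigma)} .
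$$
At fixed $y=|\zeta|^2$, the average over the phase of $\zeta$ is a contour integral. The poles that can lie outside the contour are $\zeta=\kappa$, for $y<\kappa^2$, and $\zeta=-\kappa y/\sigma$, for $y>1/\rho$. Their residues give
$$
\begin{aligned}
\frac{{\cal I}_{12}S_-}{S_-}
&=\int_{\delta^2}^{\kappa^2}\frac{dy}{y(1+y/\sigma)}-(1-\sigma)^2\int_{1/\rho}^\infty\frac{dy}{y(1+y)^2(1+y/\sigma)}\\
&=\ln\frac{\kappa^2}{\delta^2|1+\rho\sigma|^2}+\sigma(2-\sigma)\ln(1+\rho)-\sigma(1-\sigma)\frac{\rho}{1+\rho}.
\end{aligned}\tag{21}
$$
Inserting the imaginary part in Eq. (19), I obtain
$$
\boxed{\,h=-\lambda\alpha_s\,\frac{N^2-2}{2N}\,\frac{z_1^2}{1+z_1^2}\left\{\eta\sin\phi\Big[2\ln(1+\rho)-\frac\rho{1+\rho}\Big]-\eta^2\sin2\phi\Big[\ln(1+\rho)-\frac\rho{1+\rho}\Big]\right\}} \tag{22}
$$
If the pair is $qq'$ instead of $q\bar q'$, the color factors $C_{12}$ and $C_{13}$ are exchanged. Then $(N^2-2)/2N$ is replaced by $1/N$ in Eq. (22).

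## 5 Predictions

For resolved, massless partons, QCD distinguishes the two kinds of jet. A given flavor channel has no handedness at order $\alpha_s$ in a hard jet, at any angles. The same channel in a beam jet does. Specifically:

- **Hard jets.** The handedness of the energy flow is proportional to the $\beta$ function. Its leading term carries the factor $\pi\beta_0a^2\simeq0.15\,\alpha_s^2$ for five flavors. When two of the three directions are close, Eq. (12) gives $H\simeq4\times10^{-5}\lambda$ at $\alpha_s=0.25$.
- **Beam jets.** The handedness is of order $\alpha_s$ when the angles are comparable. For $z_1=z_2=1/2$, $\theta_1=\theta_2$ and $\phi=\pi/2$, Eq. (22) gives
$$
h=-\tfrac7{30}\left(2\ln2-\tfrac12\right)\lambda\alpha_s\simeq-0.21\,\lambda\alpha_s ,
$$
which is about 5% in magnitude at the same coupling.

For a proton beam, $\lambda$ in Eq. (22) is the polarization of the parent quark. The same tagged pair can also come from an incoming $\bar q'$, and this contribution must be added where the sea is not negligible.

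Quark masses and hadronization are outside the theorem. They may well exceed the very small term in Eq. (12), and a sizable signal in hard jets would point to them. Equation (22) is a fixed-order result for one flavor channel, with no resummation of logarithms of $x$ or $Q/p_\perp$. Neither formula decides the prediction of [3] for soft pions. They do show that a null result in hard jets cannot in general be carried over to beam jets, so the beam-jet measurement supplies independent information.
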